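\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\series}[1]{\langle\langle#1\rangle\rangle}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Dual bases and embeddings of ring coproducts\\ in power-series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
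\maketitle

\begin{abstract}
Let $R$ be a ring and $X$ a set of variables. For each $x\in X$, choose an
$R$-subring $A_x$ of the power-series ring $R\series{x}$. P.\,Ara and
W.\,Dicks proved that the coproduct of the $A_x$ over $R$ embeds in
$R\series{X}$ if each $A_x$ is a right Ore localization of $R[x]$. By a
different argument, they proved the same for arbitrary $A_x$ if $R$ is
$\Pi$-semihereditary.

We obtain both theorems, and with them the embedding of free-group rings due to
R.\,H.\,Fox, from one short induction. It applies whenever every finite subset
of each $A_x$ lies in a projective left $R$-submodule of $A_x$. The only tool
is the dual basis lemma. The induction uses no tensor products, flatness,
coherence, or structure theorem for coproducts.
\end{abstract}

\section{Summary of the results}\label{sec:res}

All rings are associative and have a $1$, and $R$ denotes an arbitrary ring. Our
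setting is the following.

\begin{hypotheses}\label{hyp:main}
Let $X$ be a set, and let $R\series{X}$ be the ring of formal power series over
$R$ in the variables $x\in X$, which commute with $R$ but not with each other.
For each $x\in X$, let $A_x$ be a subring of $R\series{x}$ containing $R$. Write
$C$ for the coproduct of the rings $A_x$ amalgamating $R$, and
$\alpha\colon C\to R\series{X}$ for the homomorphism induced by the inclusions.
\end{hypotheses}

Ara and Dicks~\cite[Proposition~3.1 and Corollary~5.4]{AD} showed that $\alpha$
is injective in each of the following situations.
\begin{enumerate}[(A)]
\item Each $A_x$ is a right Ore localization of $R[x]$.
\item All finitely generated right $R$-submodules of $\prod_{\naturals}R$ are
projective, or all finitely generated left $R$-submodules are. This includes the
case where $R$ is $\Pi$-semihereditary.
\end{enumerate}
They wrote out the case of two variables and stated that the arguments extend to
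any $X$. Both of their proofs start from P.\,M.\,Cohn's
decomposition~\cite[pp.\,60--61]{Cohn64} of $C$ into tensor products. For~(A),
they then pass from $R[x]$ to $A_x$ by a direct limit. For~(B), they factor
$\alpha$ through the coproduct of the rings $R\series{x}$ and treat the two
resulting maps separately. This uses the left-right symmetry of weak dimension,
together with theorems of H.\,Lenzing, S.\,U.\,Chase, and K.\,R.\,Goodearl on
finite presentation, flatness, and coherence.

This note gives a single elementary proof of both results, for any $X$.

\medskip

In Section~\ref{sec:not}, we filter $C$ by the length of products and record how
coefficients are computed.

In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main}: \emph{$\alpha$ is
injective if every finite subset of each $A_x$ lies in a projective left
$R$-submodule of $A_x$, and similarly with `right' in place of `left'.} The
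sources of the ideas are discussed in Remarks~\ref{rems:credit}.

In Section~\ref{sec:cor}, we read off the cases (A) and (B).

\begin{example}\label{ex:Fox}
Let $F$ be the free group on a family $(h_x:x\in X)$. The group ring $RF$ is the
coproduct over $R$ of the group rings $R\gen{h_x}$. The $R$-ring map
$R\gen{h_x}\to R\series{x}$, $h_x\mapsto 1+x$, is injective on $R[h_x]$, since
$(1+x)^d$ is monic of degree $d$. It is therefore injective on $R\gen{h_x}$, as
every element is carried into $R[h_x]$ on multiplication by a power of $h_x$.
Its image $A_x$ is thus a free left $R$-module, and Theorem~\ref{thm:main} shows
that $RF$ embeds in $R\series{X}$.

This is the theorem of Fox~\cite{Fox53}, which extends the embedding of $F$
found by W.\,Magnus~\cite{Magnus35}. See~\cite[Example~1.2]{AD} for its history,
including G.\,M.\,Bergman's proof over a field. For a recent discussion in terms
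of powers of the augmentation ideal, see P.\,N.\,\'Anh~\cite[Section~2]{Anh}.
\end{example}

In Section~\ref{sec:back}, we review the two classes of rings that are singled
out in \cite[Corollary~5.4(iii),\,(iv)]{AD} as instances of~(B). Nothing in the
earlier sections depends on this.

Some restriction on $R$ or on the $A_x$ is necessary, as is shown by examples of
Bergman and Goodearl in~\cite[Section~6]{AD}. Goodearl's example is over a von
Neumann regular ring, so `projective' cannot be weakened to `flat' in
Theorem~\ref{thm:main}.

\section{Reduced products in ring coproducts}\label{sec:not}

\begin{notation}\label{not:main}
Assume Hypotheses~\ref{hyp:main}. We use the same symbol for an element of $A_x$
and its image in $C$.

Let $X^*$ be the set of words in $X$, including the empty word. For $c\in C$ and
$w\in X^*$, write $c(w)\in R$ for the coefficient of $w$ in $\alpha(c)$, and say
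that $w$ \emph{occurs} in $c$ if $c(w)\ne0$. Note that $(cr)(w)=c(w)r$ for
$r\in R$.

Let $\mathfrak a_x$ be the ideal of $A_x$ consisting of the elements with zero
constant term, so that $A_x=R\oplus\mathfrak a_x$. A \emph{reduced product of
length $n\ge1$} is a product $p_1\cdots p_n$ in $C$ with
$p_k\in\mathfrak a_{x_k}$ and $x_k\ne x_{k+1}$ for all $k<n$. We say that it
\emph{ends in} $x_n$; every word occurring in it then ends in $x_n$. The
elements of $R$ are the reduced products of length $0$. Like the empty word,
they end in no letter.

Let $C_n$ be the additive subgroup of $C$ generated by the reduced products of
length at most $n$. Then $C_nR\subseteq C_n$. Also $C=\bigcup_{n\ge 0}C_n$: given
a product of elements of the $A_x$, expand it using $A_x=R\oplus\mathfrak a_x$,
absorb the scalars, and multiply together adjacent factors from the same
$\mathfrak a_x$.

Suppose that neither the reduced product $u$ nor the word $w$ ends in $x$. Then
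\begin{equation}\label{eq:coeff}
(up)(wx^d)=u(w)\,p(x^d)\qquad\text{for all $p\in A_x$ and $d\ge0$,}
\end{equation}
because $wx^d$ factors in only one way as a word not ending in $x$ followed by a
power of $x$.
\end{notation}

\section{Factors with enough projective submodules}\label{sec:main}

Recall that a projective left $R$-module $P$ has a \emph{dual basis}: there are
elements $e_j\in P$ and left $R$-linear maps $\phi_j\colon P\to R$, indexed by
some set, such that $p=\sum_j\phi_j(p)e_j$ for each $p\in P$, with only finitely
many $\phi_j(p)$ non-zero. To obtain one, split a surjection from a free module
onto $P$ and take coordinates.

\begin{theorem}\label{thm:main}
Assume {\normalfont Hypotheses~\ref{hyp:main}}. If, for each $x\in X$, every
finite subset of $A_x$ lies in a projective left $R$-submodule of $A_x$, then
$\alpha$ is injective. The same is true with `right' in place of `left'.
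\end{theorem}

\begin{proof}
We show by induction on $n$ that $\alpha$ is injective on $C_n$. This is clear
for $C_0=R$. Let $n\ge1$, and let $c\in C_n$ satisfy $\alpha(c)=0$.

Collect the reduced products in an expression for $c$ according to the letter in
which they end, so that $c=r+\sum_xc_x$ with $r\in R$. Every word occurring in
$c_x$ ends in $x$. Hence $r=0$, and $\alpha(c_x)=0$ for each $x$. We fix $x$ and
show that $c_x=0$.

We have a finite sum $c_x=\sum_iu_ip_i$, where $p_i\in\mathfrak a_x$ and $u_i$
is a reduced product of length less than $n$ that does not end in $x$. Then
\begin{equation}\label{eq:rel}
\textstyle\sum_iu_i(w)\,p_i=0\quad\text{in $A_x$, for every $w\in X^*$.}
\end{equation}
Indeed, if $w$ ends in $x$, then all the $u_i(w)$ are $0$. If it does not, then,
by~\eqref{eq:coeff}, the coefficient of $x^d$ in this sum is $c_x(wx^d)=0$.

Choose a projective left $R$-submodule of $A_x$ containing the $p_i$, and a dual
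basis $(e_j,\phi_j)$ for it. Put $v_j:=\sum_iu_i\,\phi_j(p_i)\in C_{n-1}$.
By~\eqref{eq:rel}, for every word $w$,
\[
\textstyle v_j(w)=\sum_iu_i(w)\,\phi_j(p_i)
=\phi_j\bigl(\sum_iu_i(w)\,p_i\bigr)=0 .
\]
Thus $\alpha(v_j)=0$, and so $v_j=0$ by the induction hypothesis. Therefore
\[
\textstyle c_x=\sum_iu_i\sum_j\phi_j(p_i)e_j=\sum_jv_je_j=0,
\]
which completes the induction.

The right-hand version follows on passing to opposite rings, since reversal of
words identifies $R\series{X}^{\op}$ with $R^{\op}\series{X}$.
\end{proof}

\begin{remarks}\label{rems:credit}
The separation of terms by the words occurring in them, and the induction on the
number of factors, come from Ara and Dicks~\cite[Sections~2 and~3]{AD}. So does
the use of the modules $R[x]s^{-1}$ in Corollary~\ref{cor:Ore} below. The
passage from $c_x$ to the shorter elements $v_j$ is in the spirit of Fox's use
of derivatives~\cite{Fox53}.

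The dual-basis computation is standard in module theory. It shows that, for
projective $P$ and any right submodule $M$ of $\prod_IR$, the natural map
$M\otimes_RP\to\prod_IP$ is injective. Injectivity of maps of this kind was
studied by Goodearl~\cite[Theorem~1]{Goodearl}, and belongs to the theory of
Mittag-Leffler modules of M.\,Raynaud and L.\,Gruson~\cite{RG}. Over a field,
separating tensors by their coefficients is familiar linear algebra;
M.\,Ramani~\cite{Ramani} has recently used it in this way for free products in
Malcev--Neumann series rings.

The contribution here is to apply the computation to the last factor alone,
inside $C$ itself. The earlier factors then enter only through the scalars
$u_i(w)$, so nothing needs to be known about the modules that they generate.
This is what removes the flatness and coherence arguments. It also lets one
hypothesis, on one side, cover both (A) and~(B).
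\end{remarks}

\section{Ore localizations and $\Pi$-semihereditary rings}\label{sec:cor}

To say that $A_x$ is a \emph{right Ore localization} of $R[x]$ is to say that
$R[x]\subseteq A_x$ and that there is a multiplicative submonoid $\Sigma$ of
$R[x]$, consisting of units of $A_x$, such that each element of $A_x$ has the
form $fs^{-1}$ with $f\in R[x]$ and $s\in\Sigma$.

\begin{corollary}[Ara--Dicks]\label{cor:Ore}
Under {\normalfont Hypotheses~\ref{hyp:main}}, $\alpha$ is injective if each
$A_x$ is a right Ore localization of $R[x]$.
\end{corollary}

\begin{proof}
A finite subset of $A_x$ has a common right denominator $s$, and so lies in
$R[x]s^{-1}$. This is a free left $R$-module, with basis $(x^ds^{-1}:d\ge0)$.
Apply Theorem~\ref{thm:main}.
\end{proof}

The ring $R$ is called \emph{$\Pi$-semihereditary} if, in every direct product of
copies of $R$, the finitely generated right $R$-submodules are projective. The
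condition goes back to M.\,F.\,Jones~\cite{Jones}.

\begin{corollary}[Ara--Dicks]\label{cor:Pi}
Under {\normalfont Hypotheses~\ref{hyp:main}}, $\alpha$ is injective if all
finitely generated right $R$-submodules of $\prod_{\naturals}R$ are projective,
or if all finitely generated left $R$-submodules are. In particular, $\alpha$ is
injective if $R$ is $\Pi$-semihereditary.
\end{corollary}

\begin{proof}
As an $R$-bimodule, $A_x\subseteq R\series{x}\simeq\prod_{\naturals}R$. Hence
each finite subset of $A_x$ generates a projective submodule, on the side in
question. Apply Theorem~\ref{thm:main}.
\end{proof}

In this case, the two maps $C\to\coprod_xR\series{x}\to R\series{X}$ considered
in~\cite[Section~5]{AD} are injective as well. The first is injective because
the composite is $\alpha$, and the second is the case $A_x=R\series{x}$.

\section{Review of two classes of examples}\label{sec:back}

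For completeness, we check the hypothesis of Corollary~\ref{cor:Pi} for the
rings named in \cite[Corollary~5.4(iii),\,(iv)]{AD}. These facts are known. The
arguments are adapted from those of V.\,C.\,Cateforis~\cite{Cateforis} and
S.\,J\o ndrup~\cite{Jondrup}, as presented in \cite[Theorems~4.17
and~4.14]{AD}.

\begin{definitions}
The ring $R$ is \emph{right semihereditary} if its finitely generated right
ideals are projective, and \emph{right Sahaev} if its finitely generated flat
right modules are projective. The condition $\operatorname{w.gl.dim}R\le1$ means
that submodules of flat modules are flat, on either side.
\end{definitions}

\begin{proposition}\label{prop:classes}
Every finitely generated right $R$-submodule $M$ of $\prod_{\naturals}R$ is
projective in each of the following cases.
\begin{enumerate}[{\rm (i)}]
\item {\normalfont (Cateforis, 1969)} $R$ is right semihereditary and right
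self-injective.
\item {\normalfont (J\o ndrup, 1971)} $\operatorname{w.gl.dim}R\le1$ and $R$ is
right Sahaev.
\end{enumerate}
Hence $\alpha$ is injective in these cases and in their left-right duals.
\end{proposition}

\begin{proof}
Choose a finitely generated free right module $G$ and a surjection $G\to M$,
with coordinates $\pi_j\colon G\to R$, $j\in\naturals$. It suffices to show that
its kernel $K=\bigcap_j\Ker\pi_j$ is a direct summand of $G$.

(i) As $G$ is injective, it contains an injective hull $E$ of $K$. Then $E$ is a
summand of $G$, and so is finitely generated. Thus $\pi_j(E)$ is projective, and
$E\cap\Ker\pi_j$ is a summand of $E$. This summand contains the essential
submodule $K$, and therefore equals $E$. Since this holds for all $j$, we have
$K=E$.

(ii) Put $K_j:=\bigcap_{i<j}\Ker\pi_i$, with $K_0=G$. The finitely generated
module $G/K_j$ embeds in $R^j$, so it is flat, and hence projective. Thus each
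$K_j$ is a summand of $G$, and we may write $K_j=K_{j+1}\oplus L_j$. Put
$L:=\bigoplus_jL_j\subseteq G$. Then $G/L$ is the direct limit of the projective
modules $G/\bigoplus_{i<j}L_i\simeq K_j$, so it too is flat, and hence
projective. Consequently $L$ is finitely generated, $L_j=0$ for all large $j$,
and $K=K_j$ for all large $j$.

The last assertion now follows from Corollary~\ref{cor:Pi}.
\end{proof}

\end{document}
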